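# From the Universal Tachyon to the Geometrical Tachyon: an Exact Interpolation and a Second Order Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unstable D-branes near NS5-branes on a transverse $\mathbb R^3\times S^1$ using boundary conformal field theory. For four fivebranes on a small square we construct a circle of exact boundary states. It joins the non-BPS branes stretched along the diagonals to the BPS brane at the centre, and along it the universal tachyon turns into the geometrical one. We then compute the potential induced on this circle by a change of shape and by the rest of the background. For every total number $k\ge4$ of fivebranes we find a critical surface on which the two branes merge through a second order transition, as Sen conjectured. We also show that among regular polygons only those with two or four fivebranes have both kinds of brane in one moduli space.

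## 1. Introduction

A type II D-brane can be unstable for two seemingly unrelated reasons. A non-BPS brane carries the universal tachyon, whose mass squared is $-1/2$ (we set $\alpha'=1$). A BPS brane is unstable when it sits at a saddle point of the potential created by NS5-branes. Kutasov [1] noticed that the displacement from the saddle, the geometrical tachyon, has a Dirac-Born-Infeld (DBI) action of the same form as the universal tachyon.

Sen [2] asked whether the two tachyons can be the same field. For $k$ fivebranes on $\mathbb R^3\times S^1$ he compared a BPS D$p$-brane at the saddle point (G-type) with a non-BPS D$(p+1)$-brane that wraps the circle (U-type) or ends on the fivebranes (S-type). He conjectured that, as the radius and the fivebrane positions are varied, the G-type brane merges with the non-BPS brane through a second order transition. His argument requires a positive quartic coefficient in the tachyon potential, and he left this sign undetermined.

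Two results support the conjecture. Klusoň and Panigrahi [3], building on [4], obtained both kinds of brane as singular kinks of one DBI action. They showed that for $k=2$ and zero radius this action is symmetric under the exchange of the two tachyons. Their non-BPS kink begins and ends on the fivebranes, so it is of S-type once these are separated. The two kinks remain separate solutions, however, and $\alpha'$ corrections are not under control at $k=2$. Israël [5] then showed that the exact G-type and S-type boundary states coincide for an isolated pair of fivebranes. To our knowledge, no exact solution connecting distinct G-type and S-type branes has been given, and the transition has not been derived.

In this paper we obtain both, at string tree level and without expanding in $\alpha'$. Our results are the following.

1. In the near-horizon background of four fivebranes on a square there is a family of exact branes labelled by $\alpha\in\mathbb R/2\mathbb Z$. The points $\alpha=0,1$ are the S-type branes on the two diagonals. The points $\alpha=\pm\frac12$ are the G-type brane and its antibrane. For $|\alpha|\le\frac12$ the lowest tachyon has $M^2=\alpha^2-\frac12$.

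2. Let $k\ge4$. Put four fivebranes on a small rhombus with half-diagonals $\rho(1\mp\delta)$, and the others at the opposite point of the circle of radius $R$. To first order in $\delta$ and $\lambda$, the tension along the family is
$$
\tau(\alpha)=\tau_0\left[1-\delta\cos\pi\alpha-\lambda\sin^2\pi\alpha\right],\qquad \lambda=\kappa\rho^2\Big(1+\frac{3k-8}{12R^2}\Big),\tag{1.1}
$$
where $\kappa$ is a positive number. The G-type brane merges with an S-type brane at $|\delta|=2\lambda$, and the quartic coefficient is positive there.

3. For a regular polygon of $n$ fivebranes, a G-type and an S-type brane lie in the same moduli space only if $n=2$ or $n=4$.

Several of our tools are borrowed. Marginal lines joining BPS and non-BPS branes in flat space are due to Sen [6]. Majumder and Sen [7] lifted such a line by two closed string perturbations and found a second order transition on a K3 orbifold, and we follow their strategy. The free field description of $c=3/2$ theories and their boundary states is standard [8], as are the boundary states of $SU(2)_1$ [9].

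Section 2 sets up the branes of a fivebrane ring, and section 3 constructs the family. Section 4 derives (1.1) and discusses the small radius limit. Section 5 treats other polygons, and section 6 contains our conclusions.

## 2. Unstable D-branes in the Background of a Ring of NS5-branes

Parallel NS5-branes at points $x_i$ of $\mathbb R^3\times S^1$ produce the background
$$
ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+H\,dx\cdot dx,\qquad e^{2\Phi}=g_s^2H,\qquad
H=1+\sum_{i=1}^k\sum_{N\in\mathbb Z}\frac1{|x-x_i-2\pi RN\hat y|^2},\tag{2.1}
$$
together with a three-form flux. Here $x=(y,x^7,x^8,x^9)$, and we write $w=y+ix^7$ and $w'=x^8+ix^9$. All our branes extend along $x^0,\dots,x^p$, and tension means mass per unit $p$-volume. An S-type brane stretched over a coordinate distance $d$ has tension
$$
\tau_S=\frac{\mathcal T_p\,d}{\sqrt2\,\pi g_s},\tag{2.2}
$$
where $\mathcal T_p/g_s$ is the tension of a BPS D$p$-brane. This formula has no $\alpha'$ corrections [2].

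Suppose that $n$ of the fivebranes form a regular polygon of radius $\rho$ in the $w$-plane, with $g_s\ll\rho\ll\min(1,R)$. To leading order only their own terms in $H$ matter near the polygon.

The DBI action suggests which $n$ to examine. On a diameter of the smeared ring $H=n/(\rho^2-y^2)$. A non-BPS brane along this diameter has Lagrangian proportional to
$$
\frac{1}{\cosh(T/\sqrt2)}\sqrt{1+\partial_\mu T\partial^\mu T+H^{-1}(\partial_yT)^2}.
$$
Linearising about $T=0$ gives Legendre's equation in $y/\rho$, with masses $M^2=j(j+1)/n-\frac12$. The mode $j=1$, whose condensation would make a kink at the centre, is massless for $n=4$. We use this only as a guide.

The exact worldsheet theory of the polygon is [10]
$$
\mathbb R^{5,1}\times(\mathcal M_n\times\mathcal L_n)/\mathbb Z_n,\tag{2.3}
$$
where $\mathcal M_n$ is the $N=2$ minimal model with $c=3-6/n$ and $\mathcal L_n$ is $N=2$ Liouville theory with $c=3+6/n$. The gauged supercurrent is $G=G^++G^-$, and we call the second real supercurrent $G'$. We now list the facts that we need about the two factors.

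**The minimal model** [12]. Its representations are labelled by $(l,m,s)$, with $0\le l\le n-2$, $m\in\mathbb Z_{2n}$, $s\in\mathbb Z_4$ and $l+m+s$ even, subject to $(l,m,s)\sim(n-2-l,m+n,s+2)$. Their weights and charges are
$$
h=\frac{l(l+2)-m^2}{4n}+\frac{s^2}8 \pmod 1,\qquad Q=\frac s2-\frac mn\pmod 2 .
$$
The operator $\gamma=e^{2\pi im/n}$ rotates the polygon by one step. Since the G-type brane is to carry RR couplings, the relevant closed string space is
$$
\bigoplus_{s\ \rm even}(l,m,s)\otimes\overline{(l,m,s)}\ \oplus\ \bigoplus_{s\ \rm odd}(l,m,s)\otimes\overline{(l,m,s+2)} .\tag{2.4}
$$
Right-movers are labelled so that A-type Ishibashi states are diagonal.

Let $b,b'$ be boundary conditions with $G=\bar G$, and let $\bar b'$ be $b'$ with its RR component reversed. We write $Z^+_{bb'}$ for the open string partition function and put $Z^-_{bb'}=Z^+_{b\bar b'}$. These are the parts of the NS sector with even and odd fermion number.

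Up to rotations and the RR sign, the elementary boundary conditions of this kind that preserve the $N=2$ algebra are the A-type chords $A_L$ and the B-type discs $B_L$, with $0\le L\le n/2-1$. Their spectra are
$$
Z^\pm_{A_L,\gamma^rA_L}=\sum_{l}\big(\chi_{l,2r,0}+\chi_{l,2r,2}\big),\qquad
Z^\pm_{B_L,\gamma^rB_L}=\sum_l\sum_{m\ \rm even}\chi_{l,m,1\mp1},\tag{2.5}
$$
where $l=0,2,\dots,2L$. Up to a common constant, their disc partition functions are
$$
A_L:\ \sqrt2\,\sin\frac{\pi(L+1)}n,\qquad B_L:\ \sqrt n\,\sin\frac{\pi(L+1)}n.\tag{2.6}
$$

**The Liouville theory** [5, 11]. It has $n$ compact A-type branes $z_r$, which $\mathbb Z_n$ permutes cyclically. The NS strings from $z_0$ to $z_r$ form an extended identity representation, whose even and odd characters we call $\Lambda_r^\pm$. For $r=0$ the only state with $h<1$ is the identity. For $r\neq0$ all states have $h\ge\frac12+\frac1n$.

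Any boundary condition $b$ of $\mathcal M_n$ with $G=\bar G$ now gives a type II brane. We multiply it by $z_0$ and by the flat boundary state, and sum over the images under $\mathbb Z_n$ and the chiral GSO projection. These act freely, so the result is an ordinary sum of images and is consistent whenever $b$ is. Its tension is proportional to the disc partition function of $b$. Its NS spectrum is
$$
Z_{NS}=\sum_{r\in\mathbb Z_n}\ \sum_{e_1e_2e_3=-1}F^{e_1}\,Z^{e_2}_{b,\gamma^rb}\,\Lambda_r^{e_3},\qquad M^2=h-\tfrac12,\tag{2.7}
$$
where $F^\pm$ count the flat oscillators and $h$ is the total matter weight at zero momentum.

Inserting (2.5) in (2.7) gives the spectra of [5]. The chords $A_L$ are the S-type branes and the discs $B_L$ are the G-type branes. In particular $B_0$ is the BPS D$p$-brane at the centre, with two geometrical tachyons of mass squared $-1/n$ when $n>2$.

## 3. Exact Interpolation Between the S-type and G-type Branes

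Let us set $n=4$. Then $c=3/2$, and the $U(1)$ current has the normalisation of the current $J^3$ of $SU(2)_1$. What remains is an Ising model with fermion $\psi$. The representations factorise as
$$
(l,m,s)=\mathrm I\otimes[Q],\qquad Q=\frac s2-\frac m4 \pmod 2,\tag{3.1}
$$
where $[Q]$ has character $\eta^{-1}\sum_Nq^{(Q+2N)^2}$. The Ising representation $\mathrm I$ has weight $\frac1{16}$ for $l=1$. For even $l$ it has weight $0$ or $\frac12$, according as $(l+m-s)/2$ is even or odd. The supercurrents are $G^\pm\propto\psi J^\pm$, so that
$$
G\propto\psi J^1,\qquad G'\propto\psi J^2 .\tag{3.2}
$$

Substituting (3.1) in (2.4) gives four sectors.

| Sector | Ising weights | $Q$ | $Q-\bar Q$ |
|---|---|---|---|
| NSNS, $l$ even | $(0,0),\ (\frac12,\frac12)$ | $\frac12\mathbb Z$ | even |
| RR, $l=1$ | $(\frac1{16},\frac1{16})$ | $\frac12\mathbb Z$ | odd |
| NSNS, $l=1$ | $(\frac1{16},\frac1{16})$ | $\frac12\mathbb Z+\frac14$ | even |
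| RR, $l$ even | $(0,\frac12),\ (\frac12,0)$ | $\frac12\mathbb Z+\frac14$ | odd |

Let $\omega$ be the product of the Ising spin flip and $(-1)^{Q-\bar Q}$. The first two rows are the $\omega$-invariant states of ${\rm Ising}\times SU(2)_1$, and the last two are the $\omega$-twisted sector. Thus
$$
\mathcal M_4=\big({\rm Ising}\times SU(2)_1\big)/\omega .\tag{3.3}
$$
The twisted states are exactly those with odd $m$. The quantum symmetry of this orbifold is therefore $\gamma^2$, the rotation of the square by $\pi$.

The Ising model has two fixed boundary states $|\pm\rangle$. They glue $\psi$ in the same way and differ in the sign of their $\frac1{16}$ component. The partition function is the character $I_0$ between equal signs and $I_{1/2}$ between opposite signs.

The model $SU(2)_1$ has boundary states $|u\rangle$, $u\in SU(2)$, with gluing $J={\rm Ad}_u\bar J$ [9]. Their disc partition function is independent of $u$. The one-point function of the spin-$\frac12$ primary is proportional to $u$, and that of $J^a\bar J^b$ is proportional to $({\rm Ad}_u)_{ab}$. The partition function between $u$ and $u'$ is
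$$
\vartheta(x)=\frac1\eta\sum_{N\in\mathbb Z}q^{(N+x)^2},\qquad \cos2\pi x=\tfrac12{\rm tr}\,(u^{-1}u').\tag{3.4}
$$

The orbifold acts by $\omega|\pm\rangle|u\rangle=|\mp\rangle|\sigma_3u\sigma_3\rangle$, which has no fixed points. With $u_\alpha=e^{i\pi\alpha\sigma_1}$ we therefore have the boundary states
$$
|b_\alpha\rangle=\frac1{\sqrt2}\Big(|+\rangle|u_\alpha\rangle+|-\rangle|u_{-\alpha}\rangle\Big),\qquad \alpha\in\mathbb R/2\mathbb Z .\tag{3.5}
$$
The rotation ${\rm Ad}_{u_\alpha}$ fixes $J^1$. By (3.2), every $b_\alpha$ satisfies the same gluing condition $G=\bar G$. Hence (3.5) defines a family of exact type II branes of equal tension.

The RR component of (3.5) is proportional to $|u_\alpha\rangle-|u_{-\alpha}\rangle$, so $\bar b_\alpha=b_{-\alpha}$. From (3.4) we obtain
$$
Z^\pm_{\alpha\beta}=I_0\,\vartheta\Big(\frac{\alpha\mp\beta}2\Big)+I_{1/2}\,\vartheta\Big(\frac{\alpha\pm\beta}2\Big).\tag{3.6}
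$$
The chiral fermion parity $e^{i\pi Q}$ sends $u$ to $i\sigma_3u$. Since ${\rm tr}(u_\alpha^{-1}\sigma_3u_\beta)=0$, the open string Ramond sector is $(I_0+I_{1/2})\vartheta(\frac14)$ for all $\alpha,\beta$. All multiplicities are non-negative integers. The identity occurs once in $Z^+_{\alpha\alpha}$, so each $b_\alpha$ is elementary.

We also need the action of $\gamma=(-1)^se^{-2\pi iQ}$. The second factor sends $u$ to $-u$, and the first reverses the RR sign. Therefore
$$
\gamma\,b_\alpha=b_{1-\alpha}.\tag{3.7}
$$

Let us identify the special points. At $\alpha=0$ the gluing is of A-type. Using $\vartheta(0)=[0]+[1]$ and (3.1), we find
$$
Z^\pm_{00}=(I_0+I_{1/2})\,\vartheta(0)=\chi_{000}+\chi_{002}+\chi_{200}+\chi_{202}.
$$
In the list (2.5) this singles out $A_1$, the S-type brane on a diagonal. By (3.7), $b_1$ is the brane on the other diagonal.

At $\alpha=\frac12$ the rotation reverses $J^3$ and exchanges $J^\pm$, so the gluing is of B-type. Here
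$$
Z^+_{\frac12\frac12}=I_0\,\vartheta(0)+I_{1/2}\,\vartheta(\tfrac12)=\chi_{000}+\chi_{040}+\chi_{020}+\chi_{060},
$$
which singles out $B_0$. The family thus passes through the G-type brane at $\alpha=\frac12$ and its antibrane at $\alpha=-\frac12$. As a check, (2.6) gives $\sqrt2\sin\frac\pi2=2\sin\frac\pi4$.

It remains to find the light open strings. All terms of (2.7) with $r\ne0$ are massive. For $r=0$ the only Liouville state that can contribute is the identity. Apart from the gauge field and the translations along the fivebranes, the states with $M^2\le0$ therefore lie in
$$
Z^-_{\alpha\alpha}=I_{1/2}\,\vartheta(0)+I_0\,\vartheta(\alpha).
$$
The first term contains one massless scalar $\psi$. Its superpartner is $J^1$, so it is the modulus $\alpha$. At $\alpha=0$ it is the primary $(2,0,0)$, the $j=1$ mode of section 2. The second term contains scalars $T_N$ with
$$
M_N^2=(N+\alpha)^2-\tfrac12 .\tag{3.8}
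$$
Relative to the modulus, the $T_N$ are strings between the two images in (3.5). They are therefore odd under $\gamma^2$, which plays the role of the symmetry $\sigma$ of [2].

The physical meaning of (3.8) is the following. At $\alpha=0$ the field $T_0$ has the identity as its vertex operator, so it is the universal tachyon. At $\alpha=\frac12$ the fields $T_0$ and $T_{-1}$ have $M^2=-\frac14$ and are the two geometrical tachyons. At $\alpha=1$ the field $T_{-1}$ is the universal tachyon of the other diagonal. A single open string field is thus the universal tachyon at one point of the moduli space and a geometrical tachyon at another. This proves the first result.

## 4. Finite Radius and the Second Order Transition

We now return to the full background (2.1) with $k\ge4$. We place four fivebranes at
$$
w=\pm\rho(1-\delta),\qquad w=\pm i\rho(1+\delta),\qquad w'=0,
$$
with $|\delta|\ll1$, and the other $k-4$ at $y=\pi R$, $x^7=x^8=x^9=0$. We let $\alpha=0$ denote the diagonal along $y$.

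To expand $H$ near the rhombus we use
$$
\sum_{N\ne0}\frac1{(2\pi RN)^{2}}=\frac1{12R^2},\qquad \sum_{N}\frac1{\pi^2R^2(2N+1)^2}=\frac1{4R^2}.
$$
Linear terms cancel by the symmetry $x\to-x$, and we get
$$
H=\sum_{i=1}^4\frac1{|x-x_i|^2}+H_0+O\Big(\frac{|x|^2+\rho^2}{R^4}\Big),\qquad H_0=1+\frac{3k-8}{12R^2}.\tag{4.1}
$$
The background is therefore that of the square with two small closed string perturbations, of strengths $\delta$ and $H_0\rho^2$.

Both perturbations preserve $\gamma^2$, so the fields $T_N$ can consistently be set to zero. The massive fields are displaced at first order and affect the tension only at second order. The first order potential for $\alpha$ is then the disc one-point function of the perturbation, as in [7].

**The change of shape.** To first order the four fivebranes sit at the roots of $w^4+4\delta\rho^2w^2-\rho^4$. In the Landau-Ginzburg description this polynomial is the superpotential [10]. The perturbation is thus the chiral primary with $l=2$, dressed by a Liouville operator, plus its conjugate.

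By (3.1), this primary and its conjugate, $(2,\pm2,0)$, are the Ising identity times the diagonal entries of the spin-$\frac12$ field of $SU(2)_1$. Their one-point functions on (3.5) are proportional to $(u_{\pm\alpha})_{11}=(u_{\pm\alpha})_{22}=\cos\pi\alpha$. The Liouville factor does not depend on $\alpha$. The coefficient is fixed at $\alpha=0$ by the exact formula (2.2), which gives
$$
\frac{\Delta\tau}{\tau_0}=-\delta\cos\pi\alpha,\qquad \tau_0=\frac{\sqrt2\,\rho\,\mathcal T_p}{\pi g_s}.\tag{4.2}
$$

**The constant in the harmonic function.** Here it is useful to keep $n\ge4$ general. The background is an $N=(2,2)$ sigma model with $w$ chiral and $w'$ twisted chiral, whose potential $K$ obeys $H=K_{w\bar w}=-K_{w'\bar w'}$ [13]. This is the $N=2$ structure that commutes with the rotations of the two planes, and hence the one used in (2.3).

Adding $H_0$ to $H$ adds $H_0(|w|^2-|w'|^2)$ to $K$. In the coset coordinates [11]
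$$
|w|=\rho\cosh\xi\,\sin\theta,\qquad |w'|=\rho\sinh\xi\,\cos\theta,
$$
this becomes
$$
\Delta K=\tfrac12H_0\rho^2\,(1-\Psi),\qquad \Psi=\cos2\theta\,\cosh2\xi .\tag{4.3}
$$

The neutral primaries of spin $j$ in $\mathcal M_n$ and $\mathcal L_n$ have wave functions $P_j(\cos2\theta)$ and $P_j(\cosh2\xi)$, and weights $\pm j(j+1)/n$. In the exact theory $\Psi$ is therefore, up to a positive normalisation, the product $\phi V_1$. Here $\phi$ is the primary $(2,0,0)$, of weight $2/n$, and $V_1$ is the Liouville primary of weight $-2/n$.

The D-term (4.3) is the $N=1$ superspace integral of
$$
\mathcal O=G'_{-1/2}\bar G'_{-1/2}\Psi,\qquad G'=G'_{\mathcal M}+G'_{\mathcal L}.\tag{4.4}
$$
Since $\Psi$ is a neutral primary of weight zero, $\mathcal O$ is an $N=1$ primary of weight $(\frac12,\frac12)$. It is the vertex operator of the perturbation.

There are four terms in (4.4). The two mixed terms have non-zero spin in each factor, so their one-point functions vanish. For the other two we use a Ward identity. If a boundary condition glues $G'$ to $\bar G'$, we can replace $\bar G'_{-1/2}$ by $G'_{1/2}$ on the boundary state, up to a fixed phase. The one-point function of $G'_{-1/2}\bar G'_{-1/2}X$ is then a universal constant times $h_X\langle X\rangle$, for any neutral primary $X$.

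The Liouville brane is of A-type, so its term is $-\frac2n\langle\Psi\rangle$. The minimal model term is $\frac2n\mathcal R\langle\Psi\rangle$, where $\mathcal R=1$ for A-type gluing and $\mathcal R=-1$ for B-type gluing. Hence
$$
\frac{\Delta\tau}\tau=C\,H_0\rho^2\,\frac2n\,(\mathcal R-1)\,\langle\Psi\rangle .\tag{4.5}
$$
One-point functions are normalised by $\langle1\rangle=1$. For S-type branes (4.5) vanishes, as (2.2) requires.

The constant $C$ involves only the normalisation of the sigma model action, so it is independent of $n$. We can fix it at large $n$, where the DBI action is reliable. The G-type brane then has $\tau\propto(n/\rho^2+H_0)^{-1/2}$, so that $\Delta\tau/\tau=-H_0\rho^2/2n$. It sits at $\theta=\xi=0$, where $\Psi=1$. This agrees with (4.5), including the dependence on $n$, and gives $C=\frac18$.

We now apply (4.5) to the family (3.5). For $n=4$ the primary $\phi$ is the Ising energy operator $\psi\bar\psi$. Its one-point function is the same on $|+\rangle$ and $|-\rangle$, so $\langle\Psi\rangle$ does not depend on $\alpha$. By (3.2), the minimal model term of $\mathcal O$ is proportional to $J^2\bar J^2V_1$. Therefore
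$$
\mathcal R=({\rm Ad}_{u_{\pm\alpha}})_{22}=\cos2\pi\alpha ,
$$
and (4.5) becomes
$$
\frac{\Delta\tau}{\tau_0}=-\kappa H_0\rho^2\sin^2\pi\alpha,\qquad \kappa=\frac18\langle\Psi\rangle .\tag{4.6}
$$

To find the sign of $\kappa$ we evaluate $\langle\Psi\rangle$ at $\alpha=\frac12$. The boundary state of the G-type brane, given in appendix B of [5], yields
$$
\langle\phi\rangle=\left(\frac{\sin(3\pi/n)}{\sin(\pi/n)}\right)^{1/2},\qquad
\langle V_j\rangle=\frac{\nu^{-j}\,\Gamma(j+1)^2\,\Gamma(1+\frac1n)}{\Gamma(2j+1)\,\Gamma(1+\frac{2j+1}n)},
$$
with $\nu>0$. Both $\langle\phi\rangle$ and $\langle V_1\rangle$ are finite and positive for all $n\ge4$, so $\kappa>0$. Adding (4.2) and (4.6) gives (1.1), with $\lambda=\kappa H_0\rho^2$.

**The transition.** The branes of the deformed background are the extrema of (1.1). They satisfy
$$
\sin\pi\alpha\,\big(\delta-2\lambda\cos\pi\alpha\big)=0 .\tag{4.7}
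$$
The two S-type branes $\alpha=0,1$ are always solutions. For $|\delta|<2\lambda$ there is also a pair of minima $\pm\alpha_G$, with
$$
\cos\pi\alpha_G=\frac\delta{2\lambda},\qquad \tau(0)-\tau(\alpha_G)=\tau_0\,\frac{(2\lambda-\delta)^2}{4\lambda}.\tag{4.8}
$$
At $\delta=0$ these are the G-type brane and its antibrane, and (4.8) continues them to the rhombus. As $\delta$ increases to $2\lambda$, both merge with the S-type brane on the shorter diagonal. For negative $\delta$ the two diagonals exchange roles.

Near $\alpha=0$ the potential is
$$
\frac{\tau}{\tau_0}=1-\delta+\Big(\frac\delta2-\lambda\Big)(\pi\alpha)^2+\Big(\frac\lambda3-\frac\delta{24}\Big)(\pi\alpha)^4+\dots\tag{4.9}
$$
The quadratic term changes sign at $\delta=2\lambda$, where the quartic coefficient is $\lambda/4>0$. This is the condition that Sen's argument needs.

The symmetry $(-1)^{F_L}$ acts as $\alpha\to-\alpha$, so the potential is even to all orders. Since the quartic coefficient is non-zero, higher orders in $\delta$ and $\lambda$ shift the critical surface without changing the nature of the transition.

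The order parameter is the RR coupling of the G-type brane. It is proportional to $\sin\pi\alpha_G$ and vanishes as $(2\lambda-\delta)^{1/2}$. By (3.8), the lowest tachyon on this brane has, to leading order,
$$
M^2=\frac1{\pi^2}\arccos^2\!\Big(\frac{|\delta|}{2\lambda}\Big)-\frac12 .\tag{4.10}
$$
It moves from the geometrical value $-\frac14$ to the universal value $-\frac12$, which it reaches at the transition. Beyond that point the two branes are the same. This agrees with [5], which describes the limit in which the other fivebranes have been taken far away.

Finally, let us vary $R$ at fixed $\tilde\rho=\rho/R$, as in [2, 3]. Then $\lambda=\kappa\tilde\rho^2\big(R^2+\frac{3k-8}{12}\big)$, and the transition occurs at
$$
R_c^2=\frac{|\delta|}{2\kappa\tilde\rho^2}-\frac{3k-8}{12},\tag{4.11}
$$
provided the right side is positive. The two branes are distinct for $R>R_c$ and identical for $R\le R_c$. In the small radius limit of [3], where $R\to0$ with $g_s/R$ fixed, they are identical for $|\delta|\ge\kappa\tilde\rho^2(3k-8)/6$. The identification in that limit is therefore not special to $k=2$. For every $k\ge4$ it holds on an open range of $\tilde\rho$ and $\delta$.

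## 5. Other Regular Polygons

The tension is constant along a continuous family of static solutions. By (2.6), the branes $A_{a-1}$ and $B_{b-1}$ can lie in one moduli space only if
$$
|1-\zeta^a|^2=\frac n2\,|1-\zeta^b|^2,\qquad \zeta=e^{2\pi i/n},\qquad 1\le a,b\le \frac n2 .\tag{5.1}
$$
This is a polynomial relation in $\zeta$ with rational coefficients, so it holds for every Galois conjugate of $\zeta$.

Let $d\geq2$ be the order of $\zeta^b$. Its conjugates are all the primitive $d$-th roots of unity $\xi$. The product of $|1-\xi|$ over these roots is the value at $1$ of a cyclotomic polynomial, which is a positive integer. Some conjugate therefore has $|1-\xi|\ge1$. The left side of (5.1) never exceeds $4$, so $n\le8$.

It remains to look for $n/2$ among the ratios of the numbers $4\sin^2(\pi a/n)$.

| $n$ | Values of $4\sin^2(\pi a/n)$ | Solution $(a,b)$ |
|---|---|---|
| 2 | $4$ | $(1,1)$ |
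| 3 | $3$ | none |
| 4 | $2,\ 4$ | $(2,1)$ |
| 5 | $(5\mp\sqrt5)/2$ | none |
| 6 | $1,\ 3,\ 4$ | $(2,1)$ |
| 7 | $0.753,\ 2.445,\ 3.802$ | none |
| 8 | $2-\sqrt2,\ 2,\ 2+\sqrt2,\ 4$ | none |

The case $n=2$ is the identity found in [5], and $n=4$ is our family.

For $n=6$ the G-type brane in question is $B_0$. By (2.5) and (2.7), any modulus of $B_0$ other than the flat ones must be a state of weight $\frac12$ in a representation $(0,2N,2)$. The lowest weight there is $\frac32$ for $N=0$, and $N-\frac12-N^2/n$ for $1\le N\le n-1$. It equals $\frac12$ only if $N(n-N)=n$, which forces $n=4$. For $n=6$ the brane $B_0$ is therefore rigid and is not connected to $A_1$. This proves the third result.

## 6. Conclusion and Discussion

We have given a unified description of the G-type and S-type branes that is exact in $\alpha'$. For four fivebranes on a square they are points of one moduli space, along which the universal tachyon becomes the geometrical tachyon. Once the shape of the configuration and the transverse circle are taken into account, the G-type brane moves along this space and merges with an S-type brane. This realises Sen's second order transition for every $k\ge4$, with the critical radius (4.11) and the tachyon mass (4.10).

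The family (3.5) is exact in the near-horizon background, while the potential (1.1) is computed to first order in $\delta$ and $\lambda$. We have not determined the numerical value of $\kappa$, which requires the normalisation of $\Psi$ at $n=4$. Its sign rests on the usual identification of the coset primaries with their wave functions, with positive normalisation. The merger itself follows from (4.7) for any $\kappa\ne0$. The sign is what makes the G-type brane the lighter of the two.

Our argument needs a small cluster of four separated fivebranes. It does not settle Sen's conjecture for $k=1$, for coincident fivebranes, or for the U-type brane that wraps the whole circle. It would be interesting to follow the critical surface to finite $\delta$, and to see whether it joins the surface that Sen proposed for equally spaced fivebranes.

## References

[1] D. Kutasov, *D-brane dynamics near NS5-branes*, hep-th/0405058; *A geometric interpretation of the open string tachyon*, hep-th/0408073.

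[2] A. Sen, *Geometric tachyon to universal open string tachyon*, hep-th/0703157.

[3] J. Klusoň and K. L. Panigrahi, *On the universal tachyon and geometrical tachyon*, arXiv:0704.3013.

[4] J. Klusoň, *Non-BPS Dp-brane in the background of NS5-branes on transverse $R^3\times S^1$*, hep-th/0411014.

[5] D. Israël, *Comments on geometric and universal open string tachyons near fivebranes*, hep-th/0703261.

[6] A. Sen, *SO(32) spinors of type I and other solitons on brane-antibrane pair*, hep-th/9808141; *Moduli space of unstable D-branes on a circle of critical radius*, hep-th/0312003.

[7] J. Majumder and A. Sen, *'Blowing up' D-branes on non-supersymmetric cycles*, hep-th/9906109.

[8] L. Dixon, P. Ginsparg and J. Harvey, *$\hat c=1$ superconformal field theory*, Nucl. Phys. B306 (1988) 470; A. Cappelli and G. D'Appollonio, *Boundary states of $c=1$ and $3/2$ rational conformal field theories*, hep-th/0201173.

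[9] M. R. Gaberdiel, A. Recknagel and G. M. T. Watts, *The conformal boundary states for SU(2) at level 1*, hep-th/0108102.

[10] H. Ooguri and C. Vafa, *Two-dimensional black hole and singularities of CY manifolds*, hep-th/9511164; A. Giveon and D. Kutasov, *Little string theory in a double scaling limit*, hep-th/9909110.

[11] T. Eguchi and Y. Sugawara, *Conifold type singularities, N=2 Liouville and SL(2;R)/U(1) theories*, hep-th/0411041; D. Israël, A. Pakman and J. Troost, *D-branes in little string theory*, hep-th/0502073.

[12] J. Maldacena, G. Moore and N. Seiberg, *Geometrical interpretation of D-branes in gauged WZW models*, hep-th/0105038.

[13] S. J. Gates, C. M. Hull and M. Roček, *Twisted multiplets and new supersymmetric nonlinear sigma models*, Nucl. Phys. B248 (1984) 157.
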